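# Variance Estimation and Confidence Intervals from a Single Latin Hypercube Sample

Claude

*Autonomous unpublished manuscript*

## Abstract

Error assessment for Latin hypercube sampling has relied on two approaches. One divides the budget among independent replicates, which coarsens the strata. The other estimates the limiting variance from one sample, with the number of inputs held fixed. This leaves open how much a single sample reveals about its own error when the sample is small, the inputs are many, or the limiting variance is zero. We construct variance estimators that are conservative for every square-integrable integrand, every dimension $d$, and every sample size $n\ge5$. We find the minimax rate of variance estimation jointly in $n$ and $d$, and show that uniformly consistent estimation under smooth main effects is possible exactly when $d=o(n^2)$. We also give a confidence interval that is asymptotically valid in any dimension. In fixed dimension it is asymptotically exact even for smooth additive integrands, where its length has order $n^{-3/2}$.

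## 1 Introduction

Stratifying a sample on several variables at once goes back at least to lattice sampling in surveys (Patterson, 1954). Its best known form is the Latin hypercube sample of McKay et al. (1979). Each input of a simulation is divided into $n$ equally likely strata, and $n$ runs are arranged so that every stratum of every input is used once. Stein (1987) showed that this removes the additive part of the integrand from the leading term of the variance.

The gain is harder to report than to obtain. With one run per stratum, variation within a stratum cannot be observed directly. The usual remedy is to draw several smaller samples independently, but accuracy favors few replicates while error estimation favors many (see Stein, 1987; Owen, 2026). Owen (1992) showed that replication can be avoided in large samples. For a fixed number of inputs and under regularity conditions, he obtained root-$n$ consistent estimates of Stein's limiting variance.

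To our knowledge, three questions have remained unanswered. Can a single-sample estimator capture the gain from stratification without ever being biased downward? How many inputs can it handle? And can it measure the error of a nearly additive integrand, for which the limiting variance is no longer a useful approximation? These questions concern the settings in which the design is most attractive: expensive simulations, with many inputs, whose main effects dominate.

We answer all three. First, an additive model may be fitted to part of the sample by any method, and the remaining runs then give a conservative variance estimator, despite the dependence between the two parts. Second, for main effects with smoothness $\beta\le1$, the best possible error in estimating $n$ times the variance has order
$$\min\{1,\ n^{-1/2}+n^{-2\beta}+(d/n^2)^{2\beta/(4\beta+1)}\},$$
and a conservative estimator attains it. Third, one interval is asymptotically exact all the way from non-additive integrands to smooth additive ones.

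Section 2 gives notation and the true variance. Section 3 defines the estimators and treats their bias in finite samples. Section 4 studies accuracy and coverage under several asymptotic frameworks, and Section 5 makes a comparison with replication. Proofs are in the Supplementary Material.

## 2 Setup and notation

Let $f\in L^2([0,1]^d)$ have mean $\mu$ and variance $\sigma^2$. We write $\|\cdot\|$ and $\|\cdot\|_4$ for the $L^2$ and $L^4$ norms. A Latin hypercube sample has inputs
$$X_{ij}=\frac{\pi_j(i)-U_{ij}}{n},\qquad i=1,\dots,n,\quad j=1,\dots,d,$$
where the $\pi_j$ are uniform random permutations, the $U_{ij}$ are uniform on $[0,1]$, and all are independent. We observe the inputs and the outputs $Y_i=f(X_i)$, and estimate $\mu$ by the average output $\hat\mu$. Our estimand is
$$V=n\operatorname{var}(\hat\mu).$$

The *strata* of an input are the intervals $((a-1)/n,a/n]$, and a *cell* is a product of $d$ strata. We call a function *step-additive* if it is a sum of functions of one input, each constant on strata. The design integrates these functions without error.

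The main effect of input $j$ is $f_j(x)=\mathbb E[f(X_1)\mid X_{1j}=x]-\mu$. Put $f_{\rm add}=\mu+\sum_jf_j$, so that Stein's limiting variance is $\sigma^2_{\rm res}=\|f-f_{\rm add}\|^2$. Let $\bar f_j$ be $f_j$ averaged within strata. The closest step-additive function to $f$, and its residual, are
$$g^*=\mu+\sum_j\bar f_j,\qquad e=f-g^*.$$
The residual variance is
$$v=\|e\|^2=\sigma^2_{\rm res}+\sum_j\|f_j-\bar f_j\|^2 .$$
With $\theta=1/(n-1)$, the known finite sample variance formula (Owen, 1994, 1997; Hoshino and Takemura, 2000) gives
$$(1-\theta^2)\,v\le V\le(1+\theta)\,v. \tag{1}$$
We rederive this in Supplementary Material A. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

## 3 Variance estimation

We first note what cannot be done. Let $d\ge2$, let $\epsilon_1,\dots,\epsilon_n$ be independent random signs, and let $a(x_1)$ be the stratum of $x_1$. Let $\chi$ equal $1$ on the left half of each stratum and $-1$ on the right half. The two integrands
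$$\epsilon_{a(x_1)}\qquad\text{and}\qquad\epsilon_{a(x_1)}\chi(x_1)\chi(x_2) \tag{2}$$
have $V=0$ and $V=1$, respectively. Yet in both cases the outputs, given the inputs, are independent random signs. Hence no estimator is unbiased for every $f$. We look instead for estimators that are always *conservative*, meaning $\mathbb E\hat V\ge V$, and that are accurate when the main effects are regular.

### 3.1 Grouping neighboring strata

Fix a group size $b$ with $2\le b\le n$. Sort the runs by input $j$ and cut them into $\lfloor n/b\rfloor$ consecutive groups of size $b$, with the last group absorbing the remainder. Let $w_j$ be the average of the within-group sample variances of the outputs, weighted by group size. With $s^2$ the overall sample variance, define
$$R_b(Y)=s^2-\sum_{j=1}^d(s^2-w_j).$$

**Grouped Variance Estimator:**
$$\hat V_{\rm grp}=\Big(\frac n{n-2}\Big)^2R_b(Y).$$

This applies the method of collapsed strata (Cochran, 1977) to each input in turn. The statistic $R_b$ is a grouped counterpart of the difference-based estimator of Owen (1992).

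### 3.2 Holding out runs

Set aside $h$ runs chosen at random. As the runs are exchangeable, we may take them to be the last $h$. From the other $n-h$ runs, construct a step-additive function $g$ by any rule. For instance, one can fit an additive regression model and then average each fitted component within strata. Let $Z$ be the vector of residuals $Y_i-g(X_i)$ for the held-out runs, and let $s^2(Z)$ be its sample variance.

**Holdout Variance Estimator:**
$$\hat V_{\rm hold}=\Big(\frac h{h-2}\Big)^2s^2(Z).$$

Averaging within strata matters. It leaves in the residuals the part of each main effect that the design does not remove.

### 3.3 Combining the two

We can also group the held-out residuals, computing $R_b$ from these $h$ runs alone.

**Combined Variance Estimator:**
$$\hat V=\Big(\frac h{h-2}\Big)^2R_b(Z).$$

Taking $b=h$ gives $\hat V_{\rm hold}$. Taking $h=n$ and $g=0$ gives $\hat V_{\rm grp}$.

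### 3.4 Finite sample bias of the estimators

Let $B_j$ be the value of $w_j$ when the sorted outputs are replaced by the $n$ values of $\bar f_j$. Then $B=\sum_jB_j\ge0$ measures how much the main effects vary within groups.

**Theorem 3.4.1.** *For $n\ge5$, every $d$, and every $f\in L^2$,*
$$(1-\theta)^2v+B\le\mathbb E R_b(Y)\le(1+\theta)^2v+B.$$

The same calculation, applied to the held-out runs, leads to our first main result.

**Theorem 3.4.2.** *Let $5\le h\le n$ and $2\le b\le h$. For every $d$, every $f\in L^2$, and every fitting rule with $\mathbb E\|g\|^2<\infty$,*
$$\mathbb E\hat V\ge V.$$

*Remark.* The usual argument for holdout validation does not apply here, because the training runs determine which strata the held-out runs occupy. The proof shows that even the best step-additive function on those strata leaves, on average, almost all of $v$ unexplained. Averaging $\hat V$ over several splits preserves the conclusion, as does replacing a negative value by zero.

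## 4 Asymptotic frameworks

A conservative estimator may still be too large or too noisy to be useful. We now let $n$ grow and, unless stated otherwise, allow both $d$ and $f$ to change with it. Let $z$ be the upper $\alpha/2$ point of the standard normal distribution.

**Related work**

For fixed $d$, Owen (1992) proved a central limit theorem for $\hat\mu$, and Loh (1996) gave a Berry–Esseen bound and empirical likelihood regions. For independent observations, the elbow at smoothness $1/4$ in estimating quadratic functionals is due to Bickel and Ritov (1988). In linear regression with independent observations and known covariance, explained variance can be estimated when $d=o(n^2)$ (Verzelen and Gassiat, 2018; Kong and Valiant, 2018). Kotekal and Gao (2023) treat the related detection problem for additive models. Our lower bounds use the mixture method of this literature. The additional difficulty here is the dependence among runs, which must be controlled uniformly in $d$ and for interactions of every order.

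### 4.1 Any dimension, any fitting rule

We assume $v>0$ and the Lindeberg condition
$$\frac1v\int e^2\,1\{e^2>\varepsilon nv\}\to0\qquad\text{for every }\varepsilon>0. \tag{3}$$

**Theorem 4.1.1.** *Suppose Equation 3 holds and $h\ge n/2$. For any sequence of dimensions and any fitting rule,*
$$\frac{\hat\mu-\mu}{\sqrt{V/n}}\Rightarrow N(0,1),\qquad\frac{\hat V_{\rm hold}}{V+\Delta}\to1\ \text{ in probability},$$
*for a random variable $\Delta$ with $0\le\Delta\le2\|g-g^*\|^2$. Consequently the interval*
$$\hat\mu\pm z\sqrt{\hat V_{\rm hold}/n} \tag{4}$$
*has asymptotic coverage at least $1-\alpha$. If $\|g-g^*\|^2=o_p(v)$, then $\hat V_{\rm hold}/V\to1$ in probability and the coverage tends to $1-\alpha$.*

A poor fit therefore lengthens the interval but does not invalidate it.

### 4.2 Fixed dimension, least squares fit

Take $h=\lceil n/2\rceil$ and $m=\lceil n^{2/5}\rceil$. On the training runs, fit by least squares an additive function whose components are piecewise quadratic on $m$ equal intervals, with no continuity constraints. Average its components within strata to obtain $g$. As a safeguard, set $g=0$ if the empirical Gram matrix of an $L^2$-orthonormal basis has an eigenvalue below $1/2$.

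**Corollary 4.2.1.** *Fix $d$. With this rule, $\hat V_{\rm hold}/V\to1$ in probability, and the coverage of Equation 4 tends to $1-\alpha$, in each of the following cases.*

*(a) The integrand is any fixed function in $L^2$ that is not additive.*

*(b) The integrand is $f_{\rm add}+t_nq$. Here $f_{\rm add}$ is fixed and nonconstant with three times continuously differentiable components, $q\in L^2$ is fixed with zero mean and zero main effects, and $t_n$ is any real sequence.*

When $t_n=0$ the limiting variance is zero. The interval then has length of order $n^{-3/2}$ and still has the stated coverage.

### 4.3 Growing dimension, optimal estimation

With many inputs the main effects may be impossible to fit. The grouped estimator does not need to fit them.

**Theorem 4.3.1.** *For all $n\ge5$, $d$ and $b$,*
$$\operatorname{var}(\hat V_{\rm grp})\le C\,\|f-\mu\|_4^4\Big(\frac1n+\frac d{nb}\Big).$$

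Equation 2 shows that uniform accuracy requires some restriction on the main effects. For $0<\beta\le1$, let $\mathcal F_\beta$ consist of the functions with $\|f-\mu\|_4\le1$ and
$$\sum_{j=1}^d\int_0^{1-t}\{f_j(x+t)-f_j(x)\}^2dx\le t^{2\beta}\qquad(0<t<1). \tag{5}$$
For example, Equation 5 holds with $\beta=1$ whenever $\int|\nabla f|^2\le1$. No smoothness is required of the interactions. Define
$$\varepsilon_{n,d}=\min\big\{1,\ n^{-1/2}+n^{-2\beta}+(d/n^2)^{2\beta/(4\beta+1)}\big\}.$$

**Theorem 4.3.2 (Minimax rate).** *For all $n\ge5$, $d\ge2$ and $0<\beta\le1$,*
$$c\,\varepsilon_{n,d}^2\le\inf_{\tilde V}\sup_{f\in\mathcal F_\beta}\mathbb E(\tilde V-V)^2\le C\,\varepsilon_{n,d}^2,$$
*where the infimum is over all estimators based on the sample. The upper bound is attained by the conservative estimator $\hat V_{\rm grp}$ with*
$$b=\min\big\{n,\ \max\big(2,\lceil n(d/n^2)^{1/(4\beta+1)}\rceil\big)\big\}.$$

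Thus uniformly consistent estimation over $\mathcal F_\beta$ is possible if and only if $d=o(n^2)$. For $\beta\ge1/4$, the root-$n$ rate holds exactly when $d=O(n^{1-1/(4\beta)})$.

### 4.4 Growing dimension, interval length

The same threshold decides whether the gain from the design can be turned into a shorter interval. Call an interval *equivariant* if adding a constant to all outputs shifts it by that constant.

**Theorem 4.4.1.**

*(a) Suppose $d=o(n^2)$. Take $b=\lceil\sqrt d\rceil+1$ and*
$$\tilde V=\max(\hat V_{\rm grp},0)+(\sqrt d/n)^{1/3}.$$
*The equivariant interval $\hat\mu\pm z(\tilde V/n)^{1/2}$ has asymptotic coverage at least $1-\alpha$, uniformly over all $f$ with $\|f-\mu\|_4\le1$. Moreover, $\sup_{f\in\mathcal F_\beta}\mathbb E|\tilde V-V|\to0$ for every $\beta$.*

*(b) Suppose $d/n^2\to\infty$. Consider any equivariant interval with asymptotic coverage at least $1-\alpha$ uniformly over $\mathcal F_1$. There are linear integrands in $\mathcal F_1$, with $\sigma\to1/4$, on which its expected length is at least $(2z-o(1))\,\sigma/\sqrt n$.*

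A linear integrand has $V=\sigma^2/n^2$. In part (b) the true standard error is therefore $n$ times smaller than under independent sampling, yet the interval must be as long as the usual one for independent sampling.

### 4.5 Discussion

The two estimators serve different purposes. The holdout estimator is nonnegative and measures $V$ on a relative scale, provided the main effects can be learned. The grouped estimator measures $V$ on the scale of the outputs, and continues to do so when there are far more inputs than runs. Theorem 4.3.2 also shows that insisting on a conservative estimator does not worsen the minimax rate.

## 5 Comparison with replication

Suppose the $n$ runs are instead divided into $k$ independent Latin hypercube samples, and a $t$ interval is formed from their means. Fix $k$ and the integrand. Let $c_k$ be the expected sample standard deviation of $k$ standard normal variables, and let $t_{k-1}$ be the $t$ critical value.

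For a non-additive integrand, the limiting expected length of the replicated interval, relative to $2z\sqrt{V/n}$, is $c_kt_{k-1}/z$. For a smooth additive integrand, each replicate has variance proportional to $(n/k)^{-3}$, which contributes a further factor $k$. By Corollary 4.2.1, the relative length of Equation 4 tends to one in probability in both cases.

| Integrand | Equation 4 | $k=2$ | $k=3$ | $k=5$ | $k=10$ |
|---|---|---|---|---|---|
| Non-additive | 1 | 5.2 | 1.9 | 1.3 | 1.1 |
| Smooth additive | 1 | 10.3 | 5.8 | 6.7 | 11.2 |

*Table 1: Limiting relative lengths of 95% intervals, calculated from the formulas above.*

No number of replicates does well in both rows. Replication does keep one advantage: its variance estimator is unbiased in every dimension.

## 6 Discussion

A single Latin hypercube sample cannot give an unbiased estimate of its own variance, but it can always give a conservative one. We have found how accurate such an estimate can be, and shown that the gain from stratification can be recovered uniformly until the number of inputs reaches the square of the number of runs.

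Our bias and mean squared error bounds hold at each sample size, while our coverage statements are asymptotic. The minimax risk is determined up to constants. Finding those constants, and extending the results to randomized orthogonal arrays of higher strength, remain open.

## References

Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A*, 50:381–393.

Cochran, W. G. (1977). *Sampling Techniques*, 3rd edition. Wiley.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.*, 19:293–325.

Hoshino, N. and Takemura, A. (2000). On reduction of finite-sample variance by extended Latin hypercube sampling. *Bernoulli*, 6:1035–1050.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *Advances in Neural Information Processing Systems*, 31.

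Kotekal, S. and Gao, C. (2023). Minimax signal detection in sparse additive models. arXiv:2304.09398.

Loh, W.-L. (1996). On Latin hypercube sampling. *Ann. Statist.*, 24:2058–2080.

McKay, M. D., Beckman, R. J., and Conover, W. J. (1979). A comparison of three methods for selecting values of input variables in the analysis of output from a computer code. *Technometrics*, 21:239–245.

O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Owen, A. B. (1992). A central limit theorem for Latin hypercube sampling. *J. Roy. Statist. Soc. Ser. B*, 54:541–551.

Owen, A. B. (1994). Lattice sampling revisited: Monte Carlo variance of means over randomized orthogonal arrays. *Ann. Statist.*, 22:930–945.

Owen, A. B. (1997). Monte Carlo variance of scrambled net quadrature. *SIAM J. Numer. Anal.*, 34:1884–1910.

Owen, A. B. (2026). Randomized quasi-Monte Carlo integration. arXiv:2608.17143.

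Patterson, H. D. (1954). The errors of lattice sampling. *J. Roy. Statist. Soc. Ser. B*, 16:140–149.

Stein, M. (1987). Large sample properties of simulations using Latin hypercube sampling. *Technometrics*, 29:143–151.

Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. *Bernoulli*, 24:3683–3710.

---

# Supplementary Material

## A Moments of the design

### A.1 The true variance

For $F\in L^2$, let $\bar F$ be $F$ averaged within cells. We regard it as a function on $\{1,\dots,n\}^d$ with the uniform probability measure. Functions on $\{1,\dots,n\}$ split orthogonally into constants and contrasts. Taking tensor products, the *order $r$* part of $\bar F$ is its projection on the span of products with exactly $r$ contrast factors. Write $S_r(F)$ for the squared norm of this part, and put $S_w(F)=\|F-\bar F\|^2$. Orders zero and one make up the step-additive functions, so
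$$v=S_w(f)+\sum_{r\ge2}S_r(f).$$

Let $A$ be the $n\times n$ matrix with zero diagonal and all other entries $\theta$. It has eigenvalue $1$ on constants and $-\theta$ on contrasts. Given the cell of $X_1$, the cell of $X_2$ has transition matrix $T=A^{\otimes d}$, and positions within cells are independent. Hence
$$\operatorname{cov}\{F(X_1),F(X_2)\}=\sum_{r\ge1}(-\theta)^rS_r(F)\le\theta^2\operatorname{var}F(X_1). \tag{6}$$
It follows that
$$V=S_w(f)+\sum_{r\ge2}\{1-(-\theta)^{r-1}\}S_r(f),$$
which gives Equation 1. It also follows that, for any $k\le n$,
$$\operatorname{var}\Big\{\frac1k\sum_{i=1}^kF(X_i)\Big\}\le\frac2k\operatorname{var}F(X_1). \tag{7}$$

### A.2 Held-out runs

For each input, take the union of the $h$ strata not used by the first $n-h$ runs. Let $\Omega_h$ be the product of these unions. Given the first $n-h$ runs, the rest form a Latin hypercube sample of size $h$ on $\Omega_h$. After relabeling strata, every result for an ordinary sample therefore applies conditionally, with $h$ in place of $n$.

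Under the uniform distribution on $\Omega_h$, let $M(F)$ be the mean of $F$. Let $Q(F)$ be the variance of its projection on the step-additive functions, and let $v_h(F)$ be the mean squared residual from that projection.

**Lemma A.2.1.** *With $\rho=(n-h)/\{h(n-1)\}\le1/h$,*
$$\operatorname{var}M(F)=\sum_{r\ge1}\rho^rS_r(F),\qquad\mathbb EQ(F)=\sum_{r\ge1}r\rho^{r-1}(1-\rho)S_r(F),$$
*and $\mathbb Ev_h(f)\ge(1-\rho)^2v$.*

*Proof.* Given $\Omega_h$, draw $X$ and $X'$ independently and uniformly from it. Unconditionally, $X$ is uniform on the cube. In each coordinate, independently, the stratum of $X'$ is obtained from that of $X$ by the transition matrix $P=h^{-1}I+(1-h^{-1})A$. Its eigenvalue on contrasts is $\rho$. Thus $\mathbb EM(F)^2=\langle\bar F,P^{\otimes d}\bar F\rangle$, which gives the first formula.

Let $N_j$ be the mean square, on $\Omega_h$, of the conditional mean of $F$ given the stratum of input $j$. Then $Q(F)=\sum_j\{N_j-M(F)^2\}$. To calculate $\mathbb EN_j$, require $X'$ to share the $j$th stratum of $X$. This replaces the $j$th factor $P$ by $I$ and gives the second formula.

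Finally, $v_h(f)=M(f^2)-M(f)^2-Q(f)$, so
$$\mathbb Ev_h(f)=S_w(f)+\sum_{r\ge2}\{1-\rho^r-r\rho^{r-1}(1-\rho)\}S_r(f).$$
The coefficient in braces is the probability that a Binomial$(r,1-\rho)$ variable is at least two. It is therefore at least $(1-\rho)^2$. ∎

## B Bias of the estimators

### B.1 Proof of Theorem 3.4.1 (Mean of the grouped statistic)

Let $W_{aa'}=1/(\ell-1)$ if $a\ne a'$ lie in the same group and that group has size $\ell$. Let $W_{aa'}=0$ otherwise. If $y$ lists the outputs in order of input $j$, then
$$w_j=y^\top(I-W)y/n,\qquad s^2=y^\top(I-A)y/n.$$
Let $T_j$ be $T$ with its $j$th factor replaced by $W$. Since $W$ and $A$ have zero diagonal, their terms involve only distinct runs, and
$$\mathbb Ew_j=\|f\|^2-\langle\bar f,T_j\bar f\rangle,\qquad\mathbb Es^2=\|f\|^2-\langle\bar f,T\bar f\rangle.$$
With $D=\sum_j(T_j-T)$, this gives
$$\mathbb ER_b(Y)=S_w(f)+\langle\bar f,(I-T-D)\bar f\rangle.$$

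The matrix $W$ is symmetric and stochastic. It has an orthonormal eigenbasis consisting of the constant vector and contrasts, with eigenvalues in $[-1,1]$. Tensor products of these vectors diagonalize both $T$ and $D$. On a product with $r\ge1$ contrast factors, whose eigenvalues are $\lambda_1,\dots,\lambda_r$, the eigenvalue of $D$ is
$$(-\theta)^{r-1}\sum_{l=1}^r(\lambda_l+\theta). \tag{8}$$

We now read off the eigenvalues of $I-T-D$.

- For $r=0$ the eigenvalue is zero.
- For $r=1$ it is $1-\lambda_1$. These terms contribute $\sum_j\langle\bar f_j,(I-W)\bar f_j\rangle=B$.
- For $r=2$ it is $1+\theta^2+\theta(\lambda_1+\lambda_2)$.
- For $r\ge3$, since $\theta\le1/4$, it differs from one by at most $\theta^r+r(1+\theta)\theta^{r-1}\le\theta^2(3+4\theta)\le\theta$.

Thus every component of $v$ has a coefficient between $(1-\theta)^2$ and $(1+\theta)^2$. ∎

### B.2 Proof of Theorem 3.4.2 (Conservativeness)

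Condition on the training runs and on any independent randomness used in fitting. Then $g$ is a fixed step-additive function, so $v_h(f-g)=v_h(f)$. Theorem 3.4.1, applied to $f-g$ on $\Omega_h$, gives
$$\mathbb E\{R_b(Z)\mid\text{training}\}\ge\Big(\frac{h-2}{h-1}\Big)^2v_h(f).$$
We have $1-\rho=(1+\theta)(h-1)/h$. Lemma A.2.1 and Equation 1 therefore give
$$\mathbb E\hat V\ge\Big(\frac h{h-1}\Big)^2(1-\rho)^2v=(1+\theta)^2v\ge V.\qquad∎$$

## C The holdout interval

### C.1 Proof of Theorem 4.1.1 (Any fitting rule)

Rescale so that $v=1$. Then $V\to1$. By Equation 3, there is a sequence $\varepsilon_n\to0$ such that
$$e_1=e\,1\{e^2\le\varepsilon_nn\},\qquad e_2=e-e_1$$
satisfy $\|e_2\|\to0$. Note that $\int e=0$, $S_1(e)=0$, and $\int e_1^4\le\varepsilon_nn$.

*Normal limit.* We have $\hat\mu-\mu=n^{-1}\sum_ie(X_i)$. Write $\mathbb E_iF$ for the conditional mean of $F(X_i)$ given the earlier runs. This is the mean of $F$ on $\Omega_k$, with $k=n-i+1$. Lemma A.2.1 gives
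$$\mathbb E(\mathbb E_ie)^2\le k^{-2},\qquad\mathbb E|\mathbb E_i(e^2)-1|\le(\varepsilon_nn/k)^{1/2}+2\|e_2\|^2.$$
The first bound shows that $n^{-1/2}\sum_i\mathbb E_ie\to0$ in $L^2$. Together, the bounds show that the martingale differences $\delta_i=n^{-1/2}\{e(X_i)-\mathbb E_ie\}$ have conditional variances whose sum tends to one in $L^1$.

The inequality $(x-y)^21\{|x-y|>2t\}\le4x^21\{|x|>t\}+4y^2$ gives
$$\sum_i\mathbb E\,\delta_i^21\{|\delta_i|>2\varepsilon\}\le4\int e^21\{e^2>\varepsilon^2n\}+\frac4n\sum_{k=1}^nk^{-2}\to0.$$
These are the variance and Lindeberg conditions of the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1). The normal limit follows.

*Variance estimator.* Write $\mathbb P_h$ for an average over the held-out runs. Up to a constant, which does not affect $s^2(Z)$, we have $g^*-g=u=\sum_ju_j$. Here $u_j$ is a step function of input $j$ with $M(u_j)=0$, and so $\mathbb P_hu=0$.

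Put $\Delta_j=M(u_j^2)$ and $\Delta=\sum_j\Delta_j$. The variance of a step function over $h$ strata is at most $n/h$ times its variance over all $n$. Hence $\Delta\le2\|g-g^*\|^2$. We treat the terms of
$$\frac{h-1}hs^2(Z)=\mathbb P_he^2-(\mathbb P_he)^2+\mathbb P_hu^2+2\mathbb P_h(eu)$$
in turn.

Equation 7, applied to $e$ and $e_1^2$, gives $\mathbb P_he=o_p(1)$ and $\mathbb P_he_1^2=1+o_p(1)$. Markov's inequality gives $\mathbb P_he_2^2=o_p(1)$ and $M(e_2^2)=o_p(1)$.

Next, $\mathbb P_hu^2=\Delta+2\sum_{j<l}\mathbb P_h(u_ju_l)$. Given the training data, each cross term is a permutation statistic with mean zero and variance $\Delta_j\Delta_l/(h-1)$. Distinct cross terms are uncorrelated, because some permutation enters only one of them. The conditional variance of $\mathbb P_hu^2$ is thus at most $2\Delta^2/(h-1)$, and $\mathbb P_hu^2=\Delta\{1+o_p(1)\}$.

Finally, Cauchy–Schwarz gives $\mathbb P_h(e_2u)=o_p(1)\sqrt\Delta$. By Equation 7 on $\Omega_h$, the conditional variance of $\mathbb P_h(e_1u)$ is at most $4\varepsilon_n\Delta$. Its conditional mean satisfies
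$$|M(e_1u)|\le|M(eu)|+|M(e_2u)|\le\big\{Q(e)^{1/2}+M(e_2^2)^{1/2}\big\}\sqrt\Delta.$$
Since $S_1(e)=0$, Lemma A.2.1 gives $\mathbb EQ(e)\le2/h$. Hence $\mathbb P_h(eu)=o_p(1)\sqrt\Delta$.

Combining the terms, $s^2(Z)=(1+\Delta)\{1+o_p(1)\}$. The coverage statements follow from the normal limit. ∎

### C.2 Proof of Corollary 4.2.1 (Least squares fit)

Let $\phi(x)$ be the vector of values of an orthonormal basis of the fitting space. The Legendre polynomials of degrees $0$, $1$ and $2$ on each interval give $|\phi(x)|^2\le9md$. Let $p$ be the projection of $f$ on this space, and put $a_m=\|f_{\rm add}-p\|$. Then
$$\|f-p\|^2=\sigma_{\rm res}^2+a_m^2\le v+a_m^2.$$

Let $\hat G$ and $\hat r$ be the training averages of $\phi\phi^\top$ and $\phi(f-p)$. Their means are $I$ and $0$. Applying Equation 7 to each entry gives
$$\mathbb E\|\hat G-I\|_F^2\le\frac{C(md)^2}n\to0,\qquad\mathbb E|\hat r|^2\le\frac{Cmd}n(v+a_m^2),$$
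where $\|\cdot\|_F$ is the Frobenius norm. The safeguard is therefore used with probability tending to zero. Otherwise the fitted function $\hat p$ satisfies $\|\hat p-p\|\le2|\hat r|$. Averaging within strata is a contraction that takes $f_{\rm add}$ to $g^*$, so
$$\|g-g^*\|^2\le a_m^2+o_p(v+a_m^2).$$
By Theorem 4.1.1, it remains to check Equation 3 and $a_m^2=o(v)$.

In case (a), $v\ge\sigma_{\rm res}^2>0$ and $a_m\to0$. Also $e\to f-f_{\rm add}$ in $L^2$, so $e^2/v$ is uniformly integrable.

In case (b), put $u_n=\sum_j(f_j-\bar f_j)$. Taylor expansion within strata gives
$$\sup|u_n|=O(1/n),\qquad n^2\|u_n\|^2\to\frac1{12}\sum_j\|f_j'\|^2>0.$$
The two terms of $e=u_n+t_nq$ are orthogonal. Hence $v=\|u_n\|^2+t_n^2\|q\|^2$, and $e^2/v$ is eventually bounded by a fixed multiple of $1+q^2$. This gives Equation 3. Lastly, $a_m^2=O(m^{-6})=o(n^{-2})$, which is $o(v)$. ∎

## D Variance of the grouped estimator

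### D.1 A bound for U-statistics

We need a version of the variance bound of Hoeffding (1948) that holds for this design and does not involve $d$.

**Lemma D.1.1.** *Let $n\ge5$, let $H$ be symmetric, and let $U$ be the average of $H_{ii'}=H(X_i,X_{i'})$ over distinct runs. Put $\zeta_1=\operatorname{var}\mathbb E(H_{12}\mid X_1)$ and $\zeta_2=\operatorname{var}H_{12}$. Then*
$$\operatorname{var}U\le4\zeta_1/n+10\zeta_2/n^2.$$

*Proof.* Given $X_1$, the other runs form a Latin hypercube sample of size $n-1$. By Equation 6,
$$\operatorname{cov}(H_{12},H_{13})\le\zeta_1+\zeta_2/(n-2)^2.$$

For disjoint pairs of runs, consider one coordinate first. The relevant operator averages a function on ordered pairs of distinct strata over all pairs disjoint from its argument. It is self-adjoint, and its eigenspaces are as follows.

- Constants have eigenvalue $1$.
- Antisymmetric functions have eigenvalue $0$.
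- Functions $t_a+t_{a'}$ with $\sum_at_a=0$ have eigenvalue $-2/(n-2)$.
- Symmetric functions with zero row sums have eigenvalue $2/\{(n-2)(n-3)\}$, by inclusion–exclusion.

On the orthogonal complement of the constants, every eigenvalue of the $d$-fold tensor power is therefore at most $4/(n-2)^2$. Averaging $H$ within cells does not change $\operatorname{cov}(H_{12},H_{34})$ and does not increase its variance. Thus
$$\operatorname{cov}(H_{12},H_{34})\le4\zeta_2/(n-2)^2.$$
The lemma follows on substituting both bounds into
$$n(n-1)\operatorname{var}U=2\zeta_2+4(n-2)\operatorname{cov}(H_{12},H_{13})+(n-2)(n-3)\operatorname{cov}(H_{12},H_{34}).\qquad∎$$

### D.2 Proof of Theorem 4.3.1 (Variance bound)

By shifting and scaling, assume $\mu=0$ and $\|f\|_4\le1$. Lemma D.1.1 gives $\operatorname{var}(s^2)\le C/n$.

For $a\ne a'$, put $k(a,a')=(n-1)W_{aa'}-1$, so that $A_{aa'}k(a,a')=(W-A)_{aa'}$. The remaining part of $R_b$, namely $\sum_j(s^2-w_j)$, is the U-statistic with kernel
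$$H(x,x')=f(x)f(x')\sum_jk\{a(x_j),a(x_j')\}.$$
It suffices to show that $\zeta_2\le2dn/b+4$ and $\zeta_1\le C$ for this kernel.

*Bound on $\zeta_2$.* Let $F$ be the cell average of $f^2$, so that $\|F\|\le1$. Expanding the squared sum in $\mathbb EH_{12}^2$ gives quadratic forms in $F$.

For each of the $d$ diagonal terms, the operator is $T$ with one factor replaced by the matrix with entries $A_{aa'}k(a,a')^2$. This matrix is symmetric with nonnegative entries, and its row sums are
$$(n-1)\sum_{a'}W_{aa'}^2-1\le2n/b.$$
These terms contribute at most $2dn/b$ in total.

For each off-diagonal term, two factors of $T$ are replaced by $W-A$. The sum of these operators vanishes on orders zero and one. On order $r\ge2$ its eigenvalues have modulus at most $r(r-1)(1+\theta)^2\theta^{r-2}\le4$. This proves the bound on $\zeta_2$.

*Bound on $\zeta_1$.* We have $\mathbb E(H_{12}\mid X_1)=f(X_1)(D\bar f)(X_1)$, so $\zeta_1\le\|D\bar f\|_4^2$.

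Consider the map $f\mapsto(f_j)_j$, with counting measure on $j$. It has norm at most $1$ on $L^2$ and at most $2$ on $L^\infty$. The Riesz–Thorin theorem gives $\sum_j\|f_j\|_4^4\le4$.

The order one part of $D\bar f$ is $\sum_jt_j$, where $t_j=(W-A)\bar f_j$. These terms are independent and centered, and their $L^2$ and $L^4$ norms are at most twice those of $f_j$. Hence
$$\Big\|\sum_jt_j\Big\|_4^4\le3\Big(\sum_j\|t_j\|^2\Big)^2+\sum_j\|t_j\|_4^4\le C.$$
For later use, the same argument with $t_j=\bar f_j$ shows that
$$\|e\|_4\le C\|f-\mu\|_4. \tag{9}$$

By Equation 8, the order $r$ part of $D\bar f$ has $L^2$ norm at most $2r\theta^{r-1}$. The hypercontractive inequality for product spaces states that a function $G$ of order $r$ on $\{1,\dots,n\}^d$ satisfies $\|G\|_4\le(\sqrt3\,n^{1/4})^r\|G\|$ (O'Donnell, 2014, Chapter 10). Put $x=\sqrt3\,n^{1/4}\theta$, which is below $2/3$ for $n\ge5$. The orders $r\ge2$ contribute at most
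$$2(n-1)\sum_{r\ge2}rx^r\le C(n-1)x^2\le C$$
to $\|D\bar f\|_4$. Thus $\zeta_1\le C$. ∎

## E Proof of Theorem 4.3.2 (Minimax rate)

### E.1 Upper bound

Each group of strata is an interval $J$ with $b/n\le|J|\le2b/n$. A sample variance is at most twice the corresponding mean squared deviation. Jensen's inequality and Equation 5 therefore give
$$B\le\sum_j\sum_J\frac1{|J|}\iint_{J^2}\{f_j(x)-f_j(y)\}^2dx\,dy\le\frac{2n}b\int_0^{2b/n}t^{2\beta}dt\le16\Big(\frac bn\Big)^{2\beta}.$$
By Theorem 3.4.1 and Equation 1, the bias of $\hat V_{\rm grp}$ is at most $C(1/n+B)$. With Theorem 4.3.1,
$$\sup_{f\in\mathcal F_\beta}\mathbb E(\hat V_{\rm grp}-V)^2\le C\Big\{\frac1n+\frac d{nb}+\Big(\frac bn\Big)^{4\beta}\Big\}. \tag{10}$$
For $d\le n^2$, the stated choice of $b$ makes this at most $C\varepsilon_{n,d}^2$. For $d>n^2$ we have $b=n$ and $R_b=s^2$, so the mean squared error is at most $C$.

### E.2 Lower bound

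We use two tools. The first is an integrand that imitates independent noise. For $\omega\in[0,1]^n$, define
$$\xi_\omega(x)=\Phi^{-1}\big(\omega_{a(x_1)}+nx_1+nx_2\ \operatorname{mod}1\big),$$
where $\Phi$ is the standard normal distribution function. For each fixed $\omega$, this function is standard normal given any one input, and also given the cell. Its main effects and cell averages therefore vanish. For any additive function $p=\sum_jp_j$, the variance formula in Section A.1 gives
$$V(\tau\xi_\omega+p)=\tau^2+\sum_j\|p_j-\bar p_j\|^2. \tag{11}$$
If instead $\omega$ is uniformly distributed, the values $\xi_\omega(X_i)$ are independent standard normal variables given the design. This is because the runs occupy different strata of the first input.

The second tool is the total variation bound
$$\operatorname{TV}\{N(0,I),N(0,I+E)\}\le2\|E\|_F. \tag{12}$$
It is trivial when $\|E\|_F\ge1/2$. Otherwise it follows from Pinsker's inequality and $t-\log(1+t)\le t^2$ for $|t|\le1/2$.

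We treat the three terms of $\varepsilon_{n,d}$ separately, comparing two priors on $f$ each time. Suppose the resulting laws of the data are within $0.1$ in total variation. Suppose also that, outside an event of prior probability $0.1$ under one of the priors, the integrands lie in $\mathcal F_\beta$ and the two sets of values of $V$ are separated by $\eta/2$. Thresholding any estimator at the midpoint gives a test between the priors. Hence, for some $f\in\mathcal F_\beta$, the estimator errs by at least $\eta/4$ with probability at least $0.4$. Its maximal mean squared error is then at least $c\eta^2$.

*The term $n^{-1/2}$.* Compare $\xi_\omega/2$ with $(1/4-\eta)^{1/2}\xi_\omega$, where $\eta=10^{-3}n^{-1/2}$. Both lie in $\mathcal F_\beta$, their values of $V$ differ by $\eta$, and Equation 12 bounds the total variation by $8\eta\sqrt n<0.1$.

*The term $n^{-2\beta}$.* For $\beta>1/2$ this is covered by the first term. For $\beta\le1/2$, multiply the integrands in Equation 2 by $\sqrt\eta$, where $\eta=n^{-2\beta}/4$. For the first integrand, the left side of Equation 5 is at most $4\eta\min(1,nt)\le t^{2\beta}$. For the second it is zero. Both lie in $\mathcal F_\beta$, the laws of the data coincide, and the values of $V$ differ by $\eta$.

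*The term involving $d$.* Put $m_*=(n^2/d)^{1/(4\beta+1)}$. We need a separation of order $\min(1,m_*^{-2\beta})$. If $n<13$ or $m_*>n/13$, the first two terms already provide it. Otherwise set
$$m=\max(1,\lfloor m_*\rfloor),\qquad\eta=10^{-3}\min\{m^{-2\beta},\sqrt{md}/n\}.$$
Then $m\le n/13$ and $\eta\ge c\min(1,m_*^{-2\beta})$. Compare $\xi_\omega/2$, for which $V=1/4$, with $(1/4-\eta)^{1/2}\xi_\omega+p$, where
$$p(x)=\sqrt{\frac\eta{md}}\sum_{j=1}^d\sum_{l=1}^m\{\gamma_{jl}\cos(2\pi lx_j)+\gamma_{jl}'\sin(2\pi lx_j)\}$$
and the coefficients are independent standard normal variables.

We have $\mathbb E\|p\|^2=\eta$ and $\mathbb E\|p\|_4^4=3\eta^2$. With probability at least $0.9$, therefore, $\|p\|^2\le20\eta$ and $\|p\|_4^4\le60\eta^2$. On this event the integrand has mean zero and $L^4$ norm at most $3^{1/4}/2+(60\eta^2)^{1/4}<1$. By Parseval's identity, the left side of Equation 5 is at most
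$$20\eta\min\{4,(2\pi mt)^2\}\le800\,\eta\,(mt)^{2\beta}\le t^{2\beta}.$$
So the integrand lies in $\mathcal F_\beta$. The Poincaré inequality on each stratum gives
$$\|p_j-\bar p_j\|\le\frac{\|p_j'\|}{\pi n}\le\frac{2m}n\|p_j\|.$$
By Equation 11, it follows that $V\le1/4-\eta+80\eta/169\le1/4-\eta/2$.

It remains to compare the laws of the data. Given the design, the outputs are centered normal with covariance $I/4$ under the first prior and $I/4+\eta(\Gamma-I)$ under the second, where
$$\Gamma_{ii'}=\frac1{md}\sum_{j=1}^d\sum_{l=1}^m\cos\{2\pi l(X_{ij}-X_{i'j})\}.$$
The diagonal entries of $\Gamma$ are one. For $i\ne i'$, call the inner sum $\kappa_j$. These variables are independent across $j$. The pair $(X_{ij},X_{i'j})$ has density $1+\theta$ when its entries are in different strata, and zero otherwise. Hence $\mathbb E\kappa_j^2\le(1+\theta)m/2\le m$. The cosines integrate to zero over the unit square, so $|\mathbb E\kappa_j|\le(1+\theta)m/n=\theta m$. Consequently,
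$$\mathbb E\|\Gamma-I\|_F^2\le\frac{n^2}{md}+2.$$
By Equation 12, the total variation is at most $8\eta\{n^2/(md)+2\}^{1/2}<0.1$. ∎

## F Proof of Theorem 4.4.1 (Interval length)

*Part (a).* Put $t_n=(\sqrt d/n)^{1/3}$. Uniformly over $\|f-\mu\|_4\le1$, Theorems 3.4.2 and 4.3.1 give $\mathbb E\hat V_{\rm grp}\ge V$ and $\operatorname{var}(\hat V_{\rm grp})\le Ct_n^3$. By Chebyshev's inequality, $\Pr(\tilde V<V)\le Ct_n\to0$.

Take any sequence of such integrands. Every subsequence has a further subsequence on which $V/t_n$ either tends to zero or stays bounded away from zero. In the first case, coverage tends to one by Chebyshev's inequality, since $\tilde V\ge t_n$. In the second, Equations 1 and 9 give
$$\|e\|_4^4/v^2=O(t_n^{-2})=O(n^{2/3}).$$
This implies Equation 3. The normal limit in Theorem 4.1.1 then gives asymptotic coverage at least $1-\alpha$.

The last assertion follows from Equation 10, since $b/n\to0$ and $d/(nb)\to0$.

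*Part (b).* Put $\tau=1/4$. Under the first prior, let $f=\tau\xi_\omega$, which lies in $\mathcal F_1$ and has mean zero. Under the second, let
$$f(x)=\tau\sqrt{12/d}\sum_j\gamma_j(x_j-1/2),$$
with independent standard normal $\gamma_j$. Here $\sigma^2=\tau^2\sum_j\gamma_j^2/d$, so the event $|\sigma-\tau|\le n^{-1/2}$ has probability tending to one. On this event $f\in\mathcal F_1$ for large $n$, because $12\sigma^2\le1$ and $\|f\|_4^4\le3\sigma^4$.

Given the design, the outputs under the second prior are $N(0,\tau^2\Gamma)$, where now
$$\Gamma_{ii'}=\frac{12}d\sum_j(X_{ij}-1/2)(X_{i'j}-1/2).$$
Each entry has variance at most $9/d$. The diagonal entries have mean one. By Equation 6, the other entries have mean $-\theta'$ for some $\theta'\in[0,\theta]$. On the space of contrasts, $\mathbb E\Gamma$ is therefore $(1+\theta')I$. The restriction of $\Gamma-I$ to this space has expected Frobenius norm at most
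$$\theta\sqrt n+3n/\sqrt d\to0.$$
By Equation 12, the laws of the inputs and centered outputs under the two priors are at total variation distance $o(1)$.

The endpoints of an equivariant interval, measured from $\hat\mu$, depend only on the inputs and centered outputs. So does its length $L$. Under the first prior, $\hat\mu$ is $N(0,\tau^2/n)$ and is independent of these quantities. The coverage is then at most $\mathbb E\psi(L)$, where
$$\psi(L)=2\Phi\Big(\frac{\sqrt n\,L}{2\tau}\Big)-1.$$
Hence $\mathbb E\psi(L)\ge1-\alpha-o(1)$ under the first prior. Since $\psi$ is bounded, the same holds under the second. It therefore holds for some fixed linear integrand with $|\sigma-\tau|\le n^{-1/2}$.

Finally, $\psi$ is concave and increasing on $[0,\infty)$. Jensen's inequality gives $\psi(\mathbb EL)\ge1-\alpha-o(1)$ for that integrand, and so $\mathbb EL\ge(2z-o(1))\,\sigma/\sqrt n$. ∎
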